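# The Complexity of $k$-Modal Embeddings for Every $k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** An embedding of a planar digraph is *$k$-modal* if, around each vertex, the edges switch between incoming and outgoing at most $k$ times. The $k$-Modality problem asks whether such an embedding exists. Besa, Da Lozzo, and Goodrich [ESA19] proved that, for even $k\ge4$, it is NP-complete when the maximum degree is $\Delta\ge k+3$. They gave a matching linear-time algorithm only for $k=4$.

First, we complete the dichotomy: $k$-Modality can be solved in $O(n)$ time whenever $\Delta\le k+2$, with a constant independent of $k$. More generally, let every vertex have its own modality bound. For every set of permitted triples (out-degree, in-degree, bound), we determine whether the problem is linear-time solvable or NP-complete.

Second, we determine the cost of exceeding the degree threshold. If each rigid triconnected component has at most $t\geq 1$ vertices of degree at least $k+3$, the problem can be solved in $k^{O(\sqrt t)}n$ time. Under the Exponential Time Hypothesis, the exponent is optimal up to an absolute constant factor, for every even $k\ge4$.

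Finally, for partial 2-trees, we improve the known running time $O((2k+4)!\,k^3n)$ to $O(kn)$.

## 1 Introduction

Several drawing conventions limit how often incoming and outgoing edges may alternate around a vertex. Upward-planar drawings allow two alternations, and planar L-drawings allow four [3]. Larger values come from clustered networks: the boundary of a $2\times2$ NodeTrix matrix allows six, and comb-shaped polygons give every even value [1]. The embedding question common to these models is $k$-Modality: given a planar digraph and a positive even integer $k$, is there a planar embedding with at most $k$ alternations at each vertex?

**Related Work.** The case $k=2$ reduces to planarity testing. Besa, Da Lozzo, and Goodrich [1] began the study of larger values. They showed NP-completeness for $k\ge4$ and $\Delta\ge k+3$, solved the case $k=4$, $\Delta\le6$ in linear time, and solved the problem for partial 2-trees in $O((2k+4)!\,k^3n)$ time. The problem is trivial for $\Delta\le k+1$, so their work leaves open the case $\Delta=k+2$ for every $k\ge6$. We know of no later progress on this case.

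Liotta, Rutter, and Tappini [13] combine SPQR-trees with width-based dynamic programming to handle general rotation constraints in biconnected graphs. Their running time is polynomial when the treewidth and the number of constraints per vertex are bounded. Didimo *et al.* [6] find a maximum bimodal subgraph of a digraph with a *fixed* embedding in $2^{O(\sqrt b)}n^{O(1)}$ time, where $b$ counts the non-bimodal vertices.

**Our results.** In all our algorithms $k$ is part of the input, and an embedding is returned if one exists.

- We solve $k$-Modality in $O(n)$ time for $\Delta\le k+2$ (Theorem 4). This settles the complexity for every pair $(k,\Delta)$, and gives exact degree thresholds for two hybrid representations (Theorem 1).
- We refine this to a dichotomy for all sets of vertex types (Theorem 5). Vertices with out-degree $p$, in-degree $q$, and bound $m$ make the problem NP-complete when $4\le m<2\min(p,q)$ and $p+q\ge m+3$. Any mixture of the remaining types can be handled in linear time.
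- We obtain time $k^{O(\sqrt t)}n$ when each rigid component has at most $t\ge 1$ vertices of degree at least $k+3$ (Theorem 3), and we prove a matching lower bound (Theorem 6).
- We obtain time $O(kn)$ when no rigid component has such a vertex, and in particular for partial 2-trees (Theorems 2 and 3).

Our framework comes from [1]: we process the BC-tree and the SPQR-trees bottom-up and summarize partial embeddings by tuples. The main new step concerns rigid components. We show that a vertex of degree $k+2$ can be ignored whenever it is connected to a cycle of mutually dependent vertices of that degree, so that the remaining dependencies form a forest. This replaces the reduction rules of [1], which are tailored to degree six. The underlying idea of giving each constraint its own variable is familiar from satisfiability with few occurrences per variable [1, 14, 15].

## 2 Definitions

**Directed graphs.** Digraphs may have parallel edges but no loops, and $n$ is the number of vertices plus edges. Connected components can be treated separately. An *embedding* is the rotation system of a planar drawing. The *sign* of an edge at an endpoint is $+$ if the edge is outgoing there, and $-$ otherwise. We use two standard facts.

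- **(F1)** A triconnected planar graph has a unique embedding up to reflection.
- **(F2)** If $G$ is biconnected and $A$ is a component of $G-\{x,y\}$, then the edges from $x$ to $A$ are consecutive around $x$ in every embedding.

**Modality.** For a word $w$ over $\{+,-\}$, let $\operatorname{alt}(w)$ count the pairs of consecutive distinct letters. Let $\operatorname{mod}(w)$ be the same count when $w$ is read cyclically. It is even, and it does not increase when letters are deleted. The *modality* of a vertex in an embedding is $\operatorname{mod}(w)$, where $w$ lists the signs around the vertex.

> **Problem:** MaxModality
> **Input:** A digraph $G$ and a positive even bound $m(v)$ for each vertex $v$.
> **Question:** Does $G$ have an embedding in which each vertex $v$ has modality at most $m(v)$?

We write $k=\max_v m(v)$. Thus $k$-Modality is the case in which $m$ is constant.

**Vertex types.** A vertex with out-degree $p$, in-degree $q$, and bound $m$ has *type* $(p,q,m)$. The vertex and its type are

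- *free* if $m\ge2\min(p,q)$;
- *critical* if $p=q$ and $m=p+q-2$;
- *heavy* otherwise.

A free vertex satisfies its bound in every embedding. All vertices of degree at most 3 are free. A critical vertex violates its bound exactly when its signs alternate all the way around.

**Observation 1.** *A type is heavy if and only if $m<2\min(p,q)$ and $p+q\ge m+3$.*

Indeed, a type that is not free has $m+2\le2\min(p,q)\le p+q$, with equality throughout exactly when it is critical.

## 3 Implications for Hybrid Representations

Consider a flat clustered graph whose clusters are cliques of size at most two. In a *planar NodeTrix representation*, clusters are disjoint adjacency matrices, and inter-cluster edges are non-crossing curves attached to the appropriate rows or columns, on freely chosen sides. In a *clique-planar representation with $r$-combs*, the vertices of a cluster are instead intersecting translates of a comb with $r$ spikes.

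Besa *et al.* construct in linear time a *canonical digraph*. It has one vertex for each cluster, whose degree is the number of incident inter-cluster edges, and all its other vertices have degree two. They show that the first representation exists if and only if this digraph has a 6-modal embedding, and the second if and only if it has a $2r$-modal embedding [1, Section 3]. Theorem 4 therefore gives the following.

**Theorem 1.** *For clusters that are cliques of size at most two, NodeTrix Planarity is linear-time solvable if each cluster has at most $8$ inter-cluster edges. Clique Planarity with $r$-combs is linear-time solvable if each cluster has at most $2r+2$ inter-cluster edges.*

The first problem is NP-complete with 9 edges per cluster, and the second, for $r=2$, with 7 [1].

## 4 The Algorithmic Framework

### 4.1 Simply-Connected Graphs

The *excess* of a cyclic word is $\operatorname{exc}(w)=\max(0,\operatorname{mod}(w)-2)$. A vertex $v$ satisfies its bound if and only if its excess is at most $m(v)-2$.

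**Lemma 1.** *Fix an embedding of each block of $G$. In any embedding of $G$ that induces them, the excess of each vertex is at least the sum of its excesses in the blocks. An embedding with equality at all vertices can be found in linear time.*

*Proof.* Edges of different blocks do not interleave around a vertex, since otherwise two cycles would cross at their only common point. Hence the edges of some block are consecutive. Write the cyclic word as $ww'$, where $w$ belongs to this block. By induction, it suffices to show that
$$\operatorname{exc}(ww')\ge\operatorname{exc}(w)+\operatorname{exc}(w').$$
If one term on the right is zero, this follows by deleting letters. Otherwise, it follows from
$$\operatorname{mod}(ww')\ge\operatorname{alt}(w)+\operatorname{alt}(w')\ge\operatorname{mod}(w)+\operatorname{mod}(w')-2.$$

To attain equality, treat each cut-vertex separately. If no block has both signs there, list the positive blocks and then the negative ones. Otherwise, start with a block that has both signs, and insert the others one at a time into an angle that reads $+-$. Open a block with both signs so that its word starts with $+$ and ends with $-$, and open any other block arbitrarily. Each insertion adds exactly the excess of the inserted block. The next angle $+-$ can be found within or next to the inserted word. ∎

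**Lemma 2.** *MaxModality reduces in linear time to one task per block: find an embedding that satisfies given bounds at the critical and heavy vertices and, if one heavy vertex is designated, minimizes its modality. In these tasks, each critical vertex has all its edges in the block and keeps its original bound.*

*Proof.* We assemble the blocks by Lemma 1. Let $v$ be a critical cut-vertex. If at least two blocks have positive excess at $v$, the excesses sum to at most $\deg(v)-4$. If exactly one does, its modality is even and less than $\deg(v)$, which gives the same bound. If none does, the sum is zero. Since $m(v)-2=\deg(v)-4\geq 0$, the vertex is always satisfied, and we relabel it as free. All other vertices keep their labels from now on.

Process the BC-tree bottom-up. If the parent cut-vertex $v$ of the current block is heavy, designate it, solve the task, and subtract the resulting excess from $m(v)$. The bound remains even and at least 2. By induction and Lemma 1, any solution for $G$ spends at least this much excess at $v$ in this block. Hence no task fails on a positive instance. Conversely, if all tasks succeed, Lemma 1 gives a solution. ∎

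### 4.2 Biconnected Graphs

**SPQR-trees.** We use the SPQR-tree of a planar block with at least two edges, which can be computed in linear time [5, 8]. It is rooted at a reference edge, chosen incident to the designated vertex if there is one.

Each non-root node $\mu$ has two *poles* $u,v$ and a *pertinent graph* $\operatorname{pert}(\mu)$, with $n_\mu$ edges, that meets the rest of the block only at the poles. The *virtual edges* of its skeleton $\operatorname{skel}(\mu)$ represent its children. A Q-node is a single edge. S- and P-nodes are series and parallel compositions, and we split S-nodes so that each has two children. The skeleton of an R-node (a *rigid component*), together with the *parent edge* $uv$, is simple and triconnected. Vertices other than the poles are *inner*.

Embeddings of skeletons and pertinent graphs are always taken together with the parent edge. The embeddings of $\operatorname{pert}(\mu)$ are obtained by choosing independently an embedding of the skeleton and one for each child.

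An embedding gives a word of signs at each pole. We read it clockwise at $u$ and counterclockwise at $v$, starting after the parent edge. Reflection reverses both words. The embedding is *valid* if all its inner critical and heavy vertices satisfy their bounds.

**Embedding tuples.** Let a pole $x$ have degree $d$ in $\operatorname{pert}(\mu)$. Its *relevant values* are the non-negative integers in the set
$$
\begin{cases}
\{d-1\}&\text{if $x$ is free},\\
\{d-2,\,d-1\}&\text{if $x$ is critical},\\
\{0,\dots,\min(d-1,m(x))\}&\text{if $x$ is heavy}.
\end{cases}
$$
A *record* at $x$ is a triple $(\sigma,a,\tau)$ of two signs and a relevant value $a$. A word *fits* the record if it starts with $\sigma$, ends with $\tau$, and has at most $a$ alternations. A *tuple* consists of a record at each pole. Let $S(\mu)$ be the set of tuples for which the two words of some valid embedding fit the two records.

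The set $S(\mu)$ is closed under raising a value to a larger relevant value. For each choice of the four signs and of the value at $u$, we store only the least value at $v$. Write $\langle s\rangle=\min(k,s)$. The resulting table has size $O(\langle n_\mu\rangle)$, and size $O(1)$ if neither pole is heavy. The table of a Q-node is immediate.

Fix an embedding of $\operatorname{skel}(\mu)$. A *selection* chooses a tuple from the set of each child. The *load* of a skeleton vertex $x$ is the sum of the values selected at $x$, plus the number of angles between consecutive virtual edges at $x$ whose two facing signs differ. Angles next to the parent edge are not counted.

An inner vertex $x$ *accepts* if it is free or its load is at most $m(x)+1$. A pole *accepts* the record $(\sigma,a,\tau)$ if its first and last signs are $\sigma$ and $\tau$ and its load is at most $a$.

**Lemma 3.** *A tuple belongs to $S(\mu)$ if and only if, for some embedding of the skeleton and some selection, all inner vertices accept and the poles accept the records of the tuple.*

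*Proof.* Given such a selection, substitute embeddings that witness the selected tuples. The true number of alternations at each skeleton vertex is at most its load. At an inner vertex $x$, both this number and $m(x)$ are even, so a load of at most $m(x)+1$ suffices.

Conversely, take a valid embedding that witnesses the tuple. For each child and each of its poles, select the true end signs and the least relevant value that is at least the true number of alternations. Such a value exists at a heavy vertex $x$, because the true number is at most $m(x)$.

Loads at heavy vertices are then exact. The load at a critical vertex $x$ is exact unless, for some child in which $x$ has degree $d_e$, the value was rounded up to $d_e-2$. In that case, the load is at most $\deg(x)-1=m(x)+1$ if $x$ is inner, and at most $d-2$ if $x$ is a pole of degree $d$. Finally, a free pole has load at most $d-1$. So all vertices accept. ∎

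**Lemma 4.** *Given the table of the child $\rho$ of the root, the task of Lemma 2 can be decided, and the minimum modality found, in time linear in the size of this table.*

*Proof.* For each stored tuple and each pole with record $(\sigma,a,\tau)$, define the load as $a$ plus the number of the signs $\sigma,\tau$ that differ from the sign of the reference edge. Treat both poles as inner vertices and argue as in Lemma 3. The block is feasible if and only if both poles accept for some tuple. The least modality of the designated pole is the least value of $2\lfloor\mathrm{load}/2\rfloor$ over these tuples. ∎

In all computations below we keep back-pointers, so that an embedding can be recovered top-down within the same time.

## 5 Partial 2-trees

**Lemma 5.** *For an S-node whose children have $n_1$ and $n_2$ edges, $S(\mu)$ can be computed in $O(\langle n_1\rangle\langle n_2\rangle)$ time. The time is $O(1)$ if its skeleton has no heavy vertex.*

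*Proof.* Apply Lemma 3 to all pairs of stored tuples, and complete the table by taking prefix minima. ∎

For P-nodes, we avoid enumerating permutations by viewing an order of the children as an Euler trail.

**Lemma 6.** *For a P-node whose children have $n_1,\dots,n_h$ edges, $S(\mu)$ can be computed in time*
$$O\Big(\sum_{i=2}^h\langle n_1+\dots+n_{i-1}\rangle\langle n_i\rangle\Big).$$
*The time is $O(h)$ if neither pole is heavy.*

*Proof.* Let $\Lambda=\{+,-\}^2$. A tuple has a *left label* $L\in\Lambda$, formed by its two first signs, a *right label* $R\in\Lambda$, formed by its two last signs, and a pair of values.

A *plan* selects a stored tuple for each child, marks one child as first and another as last, and chooses zero, one, or two *connectors* for each of the six pairs of distinct labels. It defines a multigraph on $\Lambda\cup\{s,s'\}$, possibly with loops:

- the first child gives the edge $sR$;
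- the last child gives the edge $Ls'$;
- each other child gives the edge $LR$;
- each connector joins its two labels.

The plan is *feasible* if this multigraph has an Euler trail from $s$ to $s'$. Its labels are the left label of the first child and the right label of the last. Its *cost* is the sum of the pairs of values of the children, where each connector adds 1 in each coordinate in which its labels differ.

We claim that a tuple with values $(a,b)$ is in $S(\mu)$ if and only if some feasible plan has the same labels and cost at most $(a,b)$ in both coordinates.

Given a feasible plan, order the children along the trail and reflect those traversed backwards. The facing labels of consecutive children are joined by a walk of connectors, which pays for every difference between these labels. So the loads are at most the cost.

Conversely, take an order and a selection as in Lemma 3. We may assume that only stored tuples are selected. Put a connector between consecutive children whenever their facing labels differ. This gives an Euler trail whose cost equals the loads. While there are at least three parallel connectors, delete two of them. This preserves connectivity and degree parities, and hence the existence of the trail, and it does not increase the cost. The claim follows.

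Feasibility depends only on the degree parities and on which pairs of vertices, including loops, carry an edge. Together with the marks used so far and the outer labels, this gives $O(1)$ states. Process the children one at a time, keeping the least second cost coordinate for each state and each first coordinate $a$. At the end, try the $3^6$ choices of connectors.

It remains to bound the number of values of $a$. Let $D$ be the degree of $u$ in the children processed so far, so that $a\le D$. If $u$ is heavy, discard entries with $a>m(u)$. Otherwise, replace $a$ by $\max(a,D-10)$ after each step, which leaves at most 11 values.

This rounding never underestimates a cost. Moreover, once it changes the cost of a plan, the inequality $a\le D-10$ persists. The connectors add at most 8, so the final first coordinate is at most $d-2$, where $d$ is the degree of $u$ in $\operatorname{pert}(\mu)$. This is at most every relevant value, so no tuple is lost. The time bounds follow. ∎

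**Lemma 7.** *All S- and P-nodes together take $O(kn)$ time, and $O(n)$ time if there is no heavy vertex.*

*Proof.* The second bound is immediate. For the first, list the leaves of each SPQR-tree from left to right. Each product $\langle s\rangle\langle s'\rangle$ in Lemmas 5 and 6 corresponds to merging two adjacent intervals of $s$ and $s'$ leaves. Charge it to the pairs formed by one of the last $\langle s\rangle$ leaves of the first interval and one of the first $\langle s'\rangle$ leaves of the second. No pair is charged twice, and the leaves of a charged pair are less than $2k$ apart. ∎

The blocks of a partial 2-tree have no R-nodes, so we obtain the following.

**Theorem 2.** *MaxModality, and hence $k$-Modality, can be solved in $O(kn)$ time for directed partial 2-trees.*

## 6 A Linear-time Algorithm for $k$-Modality when $\Delta\le k+2$

Let $\mu$ be an R-node. Fix one of the two embeddings of its skeleton and a candidate tuple. We must decide whether there is a selection as in Lemma 3.

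For a virtual edge $e$, let $M(e)$ contain the *minimal* tuples of its child, that is, those in which neither value can be lowered without leaving the set. Lowering values preserves acceptance, so we select only from the sets $M(e)$. We assume that they are non-empty, since otherwise $S(\mu)=\emptyset$.

Let $C$ be the set of inner critical vertices of the skeleton. Let $X$ consist of its poles and its heavy vertices. Only vertices in $C\cup X$ can fail to accept.

**Lemma 8.** *Let $x\in C$, and fix the record at $x$ of one incident virtual edge. Then at most one choice of the other records at $x$ makes $x$ reject.*

*Proof.* Let $d_e$ be the degree of $x$ in the child represented by $e$. Rejection means that the load is $\deg(x)$. So every record has value $d_e-1$, and the facing signs differ in every angle.

If a minimal tuple has value $d_e-1$ at $x$, then its witness has exactly $d_e-1$ alternations at $x$, since otherwise the value could be lowered. The word of the witness is therefore alternating, and either end sign of the record determines the other. Starting from the fixed record, the signs are now forced all the way around $x$. ∎

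A virtual edge $e$ is *active at* an endpoint $x$ if the tuples in $M(e)$ have at least two different records at $x$. The *dependency graph* $H$ has vertex set $C$. Its edges are the virtual edges that join two vertices of $C$ and are active at both ends.

**Lemma 9.** *Let $K$ be a component of $H$ that contains a cycle. For every choice of tuples on the virtual edges outside $E(K)$, tuples can be chosen on $E(K)$ so that all vertices of $K$ accept.*

*Proof.* Choose a cycle $Z$ of $K$ and direct it cyclically. Attach the remaining vertices of $K$ to $Z$ by a breadth-first forest directed towards $Z$. Each vertex $x$ of $K$ now has one outgoing edge $e_x$, and these edges are distinct. Choose arbitrary tuples for all other edges of $K$.

Process the vertices outside $Z$ by decreasing distance from $Z$, and then the vertices of $Z$ in any order. When $x$ is processed, some virtual edge at $x$ already has its tuple. Indeed, if $x\notin Z$, all its edges except $e_x$ do. If $x\in Z$, all its edges outside $Z$ do, and such an edge exists because inner vertices of the skeleton have degree at least three.

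By Lemma 8, at most one rejecting choice of records at $x$ is still possible. Since $e_x$ is active at $x$, we can select a tuple for $e_x$ that disagrees with this choice. Then $x$ accepts, whatever is selected later. ∎

Tuples on $E(K)$ affect only vertices of $K$. We may therefore ignore the constraints in all components with a cycle, and repair the selection afterwards in linear time. The remaining vertices form a set $C'\subseteq C$ such that $H[C']$ is a forest. To handle $X$, we use a standard bidimensionality argument.

**Lemma 10.** *Let $J$ be a planar graph and $X$ a non-empty vertex set. If deleting $X$ and its neighbors leaves a forest, then $J$ has treewidth $O(\sqrt{|X|})$.*

*Proof.* There is a constant $c_0$ such that every connected planar graph of treewidth at least $c_0\ell$ can be contracted to the following graph: the $\ell\times\ell$ grid, with a diagonal in each square and one corner joined to all boundary vertices [7; 4, Chapter 7].

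Suppose that a component of $J$ has such a contraction for $\ell=4(\lfloor\sqrt{|X|}\rfloor+1)+2$. The non-boundary vertices contain more than $|X|$ disjoint $4\times4$ subgrids. One of them contains the image of no vertex of $X$. The preimages of its four central vertices avoid $X$ and its neighbors, and their union contains a cycle. This is a contradiction. ∎

**Lemma 11.** *For an R-node whose skeleton has $t$ heavy vertices, $S(\mu)$ can be computed in $O(|\operatorname{skel}(\mu)|)$ time if $t=0$, and in $k^{O(\sqrt t)}|\operatorname{skel}(\mu)|$ time otherwise.*

*Proof.* There are $O(k^2)$ candidate tuples, and $O(1)$ if $t=0$. For each candidate and each embedding of the skeleton, we express acceptance on $X\cup C'$ as a binary constraint satisfaction problem.

For $x\in X\cup C'$, list its virtual edges $e_1,\dots,e_r$ in rotation order, starting after the parent edge if $x$ is a pole. Create a path of variables $(x,e_1),\dots,(x,e_r)$. A value of $(x,e_i)$ consists of a tuple in $M(e_i)$, the first sign of $e_1$ at $x$, and a summary of the load due to $e_1,\dots,e_i$ and the angles between them.

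If $x$ is heavy, the summary is this load, which must not exceed $m(x)+1$. Otherwise, it is one bit, recording whether the load is below the largest value allowed by the degrees. Constraints along the path update this information. Constraints on the first and last variables initialize it and check acceptance. The domains have size $O(k^2)$, and $O(1)$ if $t=0$.

If a virtual edge $e=xy$ has both ends in $X\cup C'$ and is active at both, we require $(x,e)$ and $(y,e)$ to hold the same tuple. No other consistency constraint is needed: if $e$ is inactive at $y$, we can use the tuple held at $x$ without changing the record at $y$.

The constraint graph is planar, since each path can be drawn along a small circle around its vertex. It stays planar if we put each $x\in X$ at the center of its circle and join it to all variables of its path. Deleting $X$ and its neighbors then leaves disjoint paths connected according to the forest $H[C']$, which is again a forest. Since $|X|\le t+2$, Lemma 10 bounds the treewidth by $O(\sqrt{t+2})$.

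For a graph of size $s$ and treewidth $w$, a tree decomposition of width at most $2w+1$ can be found in $2^{O(w)}s$ time [11]. The usual dynamic program over assignments to its bags gives the stated bounds. ∎

Lemmas 2, 4, 7, and 11 together prove our main algorithmic result.

**Theorem 3.** *Let $t$ be the largest number of heavy vertices in the skeleton of an R-node of a block of $G$, with $t=0$ if there is no R-node. MaxModality can be solved*

1. *in $O(n)$ time if $G$ has no heavy vertex;*
2. *in $O(kn)$ time if $t=0$;*
3. *in $k^{O(\sqrt t)}n$ time if $t\ge1$.*

By Observation 1, every heavy vertex in an instance of $k$-Modality has degree at least $k+3$. This gives the following.

**Theorem 4.** *For every positive even $k$, $k$-Modality can be solved in $O(n)$ time for digraphs with $\Delta\le k+2$. The hidden constant does not depend on $k$.*

## 7 Hardness Results

### 7.1 Gadgets

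We prescribe the signs at the two ends of an edge independently, and signs that we do not mention are arbitrary. To obtain a simple digraph, subdivide each edge at the end of the construction and direct its halves as prescribed.

A *link* is a pair of parallel edges that have opposite signs at each of their two endpoints. Suppose that some edges of a triconnected plane graph are replaced by links. By (F1) and (F2), an embedding is determined, up to reflection, by the order of the two edges of each link. We call this order the *state* of the link. At each end, a link reads $+-$ in one state and $-+$ in the other. By choosing the signs, we decide independently at each end which state has which reading.

**Lemma 12.** *Consider a vertex with bound 4 and one of the following rotations, where $x,y,z$ are links and $+,-$ are single edges.*

1. *A* binary vertex *$(+,x,-,y)$ can be made to forbid exactly one prescribed pair of states.*
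2. *A* ternary vertex *$(x,y,z)$ can be made to forbid exactly one prescribed triple of states and its complement.*
3. *A* variable vertex *$(+,x,y,z)$ can be made to allow exactly the states with $x\le y\le z$, for any naming of the states of each link by $0$ and $1$.*

*Proof.* A binary vertex has modality 6 exactly when $x$ reads $-+$ and $y$ reads $+-$. A ternary vertex has modality 6 exactly when all three links have the same reading. At a variable vertex, let state 1 read $-+$ for $x$ and $z$, and $+-$ for $y$. The modality is then 3 plus the number of changes in the sequence $0,x,y,z,1$. ∎

The next gadget adjusts the bounds. Let $xy$ be an edge with sign $+$ at $x$, and let $j\ge1$. To insert a *$j$-fan at $x$*, replace this edge by a cycle $z_0z_1\cdots z_{2j+1}$, an edge $z_0y$ with the old sign at $y$, and edges $xz_1,\dots,xz_{2j+1}$ with signs $+,-,\dots,+$ at $x$. A 0-fan changes nothing.

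**Lemma 13.** *In a biconnected instance, inserting a $j$-fan at $x$ and raising $m(x)$ by $2j$ gives an equivalent biconnected instance. The vertex $x$ gains $j$ edges of each sign, and all new vertices have degree 3.*

*Proof.* By (F2), the new edges at $x$ are consecutive. The fan and a path from $y$ to $x$ outside it form a subdivided wheel, so (F1) fixes their order up to reversal. Thus embeddings of the two graphs correspond, with one letter $+$ at $x$ replaced by the palindrome $+(-+)^j$. This adds exactly $2j$ alternations. ∎

### 7.2 A Dichotomy for Vertex Types

**Lemma 14.** *Let $(p,q,m)$ be a heavy type with $m\ge4$. A Planar 3-SAT formula of size $s$ can be transformed in polynomial time into an equivalent instance of MaxModality in which $O(s)$ vertices have type $(p,q,m)$ and all others have degree at most 3. The constant in $O(s)$ does not depend on the type.*

*Proof.* First eliminate unit clauses and pure literals. Then replace each variable by one copy per occurrence, and tie the copies by a cycle of implications that follows the planar embedding. Now each clause has two or three distinct variables. Each variable occurs three times, and one occurrence, the *odd* one, has the opposite polarity to the other two. We treat each component of the incidence graph separately.

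*Constraints.* We turn the incidence graph into a plane graph $K$ whose edges will be links with states *on* and *off*.

- Each variable becomes a variable vertex, with $x$ its odd occurrence. The link $x$ is on in state 1, and $y,z$ are on in state 0. If $x$ is on, then $y$ and $z$ are off. Both (on, off, off) and (off, on, on) are allowed.
- Each clause of size two becomes a binary vertex that forbids (off, off).
- Each clause with three edges $x,y,z$ is split into two vertices joined by a new edge $w$. A ternary vertex on $x,y,w$ forbids (off, off, on) and (on, on, off). A binary vertex on $w,z$ forbids (off, off).
- Each edge is subdivided by a binary vertex, which forbids the near half to be off while the far half is on. The near half is the one at the variable vertex or, for an edge $w$, at the ternary vertex.

Suppose that all these constraints hold. Make the odd literal of each variable true if and only if its link $x$ is on. Then every link that is on at a variable vertex represents a true literal, and the clause constraints force such a link for every clause. Conversely, given a satisfying assignment, switch on exactly the links of true literals, and switch on $w$ exactly when $x$ or $y$ is on.

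*Rigidity.* Add a *spoke* in both angles of each binary vertex, and in the angle before $x$ at each variable vertex. The spokes are the single edges of Lemma 12. Within each face of $K$, join the free ends of the spokes, in order, by a cycle, called a *ring*. The faces of the resulting simple graph are the interiors of the rings and the *sectors* between consecutive spokes.

The graph $K$ is connected, has minimum degree at least 2, and has girth at least 8. Each of its edges has a binary end. So each sector meets $K$ either in one edge or in two edges that form an angle at a vertex of degree 3 in $K$. In particular, all faces are bounded by cycles.

A ring interior meets another face in nothing or in one edge. Consecutive sectors meet exactly in their spoke, by the girth bound. Other pairs of sectors can meet only within $K$, and by the girth bound a non-empty intersection is a path. This path cannot have two edges, since two edges at a vertex of degree 3 bound only one angle. Thus any two faces meet in nothing, a vertex, or an edge, which is the standard criterion for a plane graph to be triconnected.

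Replace the edges of $K$ by links, and give its vertices bound 4. By Lemma 12, the resulting instance is equivalent to the formula.

*Types.* By symmetry, assume $p\ge q$. Put $j=(m-4)/2$. Observation 1 gives $q\ge j+3$ and $p\ge j+4$. Each vertex of $K$ has type $(3,3,4)$ or $(4,3,4)$. Insert a $j$-fan at each of them and raise its bound to $m$. Then add pendant edges until its type is $(p,q,m)$. These steps preserve the answer, by Lemmas 13 and 1. ∎

**Theorem 5.** *Let $\Gamma$ be any set of types, and restrict MaxModality to instances in which every vertex of degree at least 4 has its type in $\Gamma$. The problem is NP-complete if $\Gamma$ contains a type with*
$$4\le m<2\min(p,q)\qquad\text{and}\qquad p+q\ge m+3.$$
*Otherwise, it can be solved in $O(n)$ time.*

*Proof.* An embedding is a certificate, and Planar 3-SAT is NP-complete [12]. So the first case follows from Lemma 14.

In the second case, every heavy vertex has bound 2. Apply the usual reduction for bimodality: split each such vertex into two adjacent vertices with bound 2, one taking the incoming edges and the other the outgoing edges. Both are free. The split can be performed in any embedding that is bimodal at this vertex, and contracting the new edge always gives a bimodal vertex. Test the new graph for planarity and apply Theorem 3(1). ∎

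### 7.3 A Tight Lower Bound

To show that both $k$ and $\sqrt t$ are needed in Theorem 3, we let each vertex of high degree carry $\Omega(\log k)$ bits. We reduce through weighted edge orientation with prescribed degrees, a known source of hardness for planar problems [2, 10].

We first simulate an edge of integer weight $\omega\ge1$ between $u$ and $v$. Take the cycle formed by the two paths
$$
\begin{aligned}
&s_0,\ c_1,c_2,\ s_2,\ c_3,c_4,\ s_4,\ \dots,\ c_{2\omega-1},c_{2\omega},\ s_{2\omega},\\
&s_0,\ c'_1,s_1,c'_2,\ c'_3,s_3,c'_4,\ \dots,\ c'_{2\omega-1},s_{2\omega-1},c'_{2\omega},\ s_{2\omega}.
\end{aligned}
$$
Inside the cycle, add the links $z_i=c_ic'_i$. Outside it, add the links $x_i=uc_i$ and $y_i=vc'_i$. Also add single edges $us_i$ for even $i$ and $vs_i$ for odd $i$, with sign $+$ at $u$ and $v$. We call this graph an *$\omega$-ladder*.

With the edge $uv$ added, its underlying simple graph is triconnected: it arises from a wheel by splitting the hub into two adjacent vertices of degree at least 3 and adding chords. Hence, up to reflection, its words at $u$ and $v$ are
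$$
+\,x_1x_2+x_3x_4+\cdots+x_{2\omega-1}x_{2\omega}\,+
\qquad\text{and}\qquad
y_1+y_2y_3+\cdots+y_{2\omega}.
$$

In these words, each link is next to exactly one single edge. Call the link *good* if its letter $+$ faces that edge, and *bad* otherwise. We make $c_i$ and $c'_i$ binary vertices, with the cycle edges as their single edges. The vertex $c_i$ forbids "$x_i$ good and $z_i=0$", and $c'_i$ forbids "$y_i$ good and $z_i=1$". So the only restriction on the links $x_i,y_i$ is that, for each $i$, they are not both good.

Define the *gains* $g_u,g_v$ by letting the two words have $4\omega-g_u$ and $4\omega-g_v$ alternations.

**Lemma 15.** *In every valid embedding of an $\omega$-ladder, $g_u+g_v\le2\omega$, with equality only if $(g_u,g_v)$ is $(2\omega,0)$ or $(0,2\omega)$. The first pair is attained with $+$ at both ends of the word at $v$, and the second with $-$ at both ends.*

*Proof.* A factor $+xx'+$ has 2 alternations if both links are good, and 4 otherwise. Each of the factors $y_1+$ and $+y_{2\omega}$ has 1 alternation if its link is good, and 2 otherwise.

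Thus $g_u$ is the total size of those sets among $\{1,2\},\{3,4\},\dots,\{2\omega-1,2\omega\}$ whose links $x_i$ are all good. Likewise, $g_v$ is the total size of those sets among $\{1\},\{2,3\},\dots,\{2\omega\}$ whose links $y_i$ are all good. All the counted sets are disjoint, so $g_u+g_v\le2\omega$.

If equality holds, they partition $\{1,\dots,2\omega\}$. The set containing 1 then forces all the others to come from the same family. To attain the two pairs, make all $x_i$ good and all $y_i$ bad, or the reverse. ∎

An *$(N,D)$-grid system*, with $N,D\ge2$, has a variable with domain $\{0,\dots,D-1\}$ in each cell of an $N\times N$ board. For each two cells that share a side, it specifies a set of allowed pairs of values. We assume that these sets are non-empty, since otherwise the system is trivially unsatisfiable.

**Lemma 16.** *There is a constant $c_1$ such that, for every even $k\ge c_1D^6$, an $(N,D)$-grid system can be transformed, in time polynomial in $N$ and $k$, into an equivalent instance of $k$-Modality with $O(N^2)$ vertices of degree at least $k+3$.*

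*Proof.* We proceed in three steps.

*From values to circulations.* Let $Q$ be the plane graph of corners and sides of the board, with its edges directed arbitrarily. Give the cell $f=(i,j)$ the multiplier
$$\lambda_f=D^{(i\bmod2)+2(j\bmod2)},$$
and give the outer face multiplier 0. For an edge $e$ with left face $f$ and right face $f'$, put
$$B_e=\{\lambda_f\alpha-\lambda_{f'}\beta:(\alpha,\beta)\text{ is allowed}\},$$
where all pairs are allowed on boundary edges. All these numbers have absolute value less than $W=D^4$.

A solution of the system gives a circulation $\varphi$ with $\varphi(e)\in B_e$ for all $e$, because the terms cancel around each corner.

Conversely, given such a circulation, choose an allowed pair that represents each $\varphi(e)$. Conservation at a corner reads $\sum_f\lambda_f\varepsilon_f=0$, where $\varepsilon_f$ is the difference between the values that the cell $f$ receives from its two sides at this corner. The multipliers of these cells are distinct powers of $D$, and $|\varepsilon_f|<D$. Hence all $\varepsilon_f$ are zero. The four sides of each cell therefore agree on its value, and these values form a solution.

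*From circulations to orientations.* Replace each edge $e$ of $Q$, directed from $x$ to $y$, by a new vertex $z_e$ and two bundles of undirected weighted edges. Between $x$ and $z_e$, put an edge of weight $4W+b$ for each $b\in B_e$, and let $T_e$ be their total weight. Between $z_e$ and $y$, put $2W$ edges of weight 1. The resulting multigraph $Q'$ is planar and biconnected. Define the demands
$$\delta(z_e)=5W,\qquad \delta(x)=\sum_{e\text{ leaving }x}(T_e-4W)+\sum_{e\text{ entering }x}W.$$
The demands sum to the total edge weight, and no demand exceeds the weight incident to its vertex. We ask for an orientation in which every vertex receives exactly its demand.

If $z_e$ receives $5W$, then between $3W$ and $5W$ comes from the first bundle. All weights in this bundle lie strictly between $3W$ and $5W$. So exactly one of its edges, say of weight $4W+b$, points to $z_e$. It follows that $x$ receives $T_e-4W-b$ and $y$ receives $W+b$ from the two bundles. Every $b\in B_e$ can be realized in this way. The demands of the corners are met exactly when the chosen numbers $b$ form a circulation.

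*From orientations to embeddings.* Replace each edge $uv$ of $Q'$, of weight $\omega$, by an $\omega$-ladder in parallel with two *switches*. A switch is a new vertex joined to $u$ by an edge with sign $+$ at $u$, and to $v$ by a link. The *base cost* of this gadget is $4\omega$ at $u$ and $4\omega+2$ at $v$.

For $x\in V(Q')$, let $A(x)$ be the sum of its base costs, and put $m(x)=A(x)-2\delta(x)$. This is a positive even integer, and it is $O(D^6)$.

Consider an embedding that satisfies all bounds. The graph is biconnected, so by (F2) the edges of each ladder and of each switch are consecutive at $x$. Hence the modality of $x$ is at least $A(x)$ minus the sum of its gains, and these gains sum to at least $2\delta(x)$. By Lemma 15, all gains together are at most twice the total weight, which is $2\sum_x\delta(x)$. So equality holds at every vertex and in every ladder. Directing each edge to the end with gain $2\omega$ meets all demands.

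Conversely, take an orientation that meets the demands, and embed the gadgets along the plane graph $Q'$.

- For an edge directed to $u$, use gains $(2\omega,0)$. Order the parts at $v$ as the ladder, a switch reading $+-$, and a switch reading $-+$.
- For an edge directed to $v$, use gains $(0,2\omega)$. Place the ladder between a switch reading $+-$ and a switch reading $-+$.

No alternation occurs between the parts, and both words of every gadget start and end with $+$. So each $x\in V(Q')$ has modality exactly $m(x)$.

Finally, choose $c_1\geq 1$ so that all bounds are at most $c_1D^6$. Use Lemma 13 to raise the bounds of the vertices of $Q'$ and of the binary vertices to $k$. The binary vertices then have degree $k+2$, and all other vertices outside $Q'$ have degree at most 3. Only the $O(N^2)$ vertices of $Q'$ can have larger degree. ∎

**Theorem 6.** *Let $t$ be the total number of vertices of degree at least $k+3$. Under the Exponential Time Hypothesis, there is an absolute constant $c>0$ such that, for every even $k\ge4$, $k$-Modality cannot be solved in $k^{c\sqrt t}n^{O(1)}$ time. Moreover, if $k$ is part of the input, the problem is W[1]-hard with respect to $t$.*

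*Proof.* Grid Tiling is W[1]-hard with respect to the side length of its board [4, Chapter 14], and it is a grid system with polynomial domain size. So the second statement follows from Lemma 16.

For the first statement, the hypothesis and the Sparsification Lemma [9] give an $\eta>0$ such that 3-SAT with at most $\nu$ variables and at most $\nu$ clauses cannot be solved in $2^{\eta\nu}\nu^{O(1)}$ time. It suffices to give, for each fixed $k$ and all large $\nu$, a polynomial reduction with $\sqrt t\log k=O(\nu)$, where the constant is absolute.

If $k<c_14^6$, convert the formula into a planar formula of size $O(\nu^2)$ [12]. Then apply Lemma 14 with the type $(k/2+2,\,k/2+1,\,k)$.

Otherwise, let $g\ge1$ be the largest integer with $c_14^{6g}\le k$, so that $\log k=O(g)$. Divide the variables, and separately the clauses, into $N=\lceil\nu/g\rceil$ groups of size at most $g$. The cell $(i,j)$ holds an assignment to the $i$-th group of variables and a subset of the $j$-th group of clauses, so $D=4^g$ values suffice. We impose three conditions:

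- The cells $(i,j)$ and $(i,j+1)$ hold the same assignment.
- The subset in $(i,j)$ consists of the subset in $(i-1,j)$, taken as empty for $i=1$, together with the clauses of group $j$ satisfied by the assignment in $(i,j)$.
- The subset in $(N,j)$ is the whole of group $j$.

Conditions on a single cell can be absorbed into the allowed pairs. The resulting grid system is satisfiable if and only if the formula is. Lemma 16 gives $t=O(N^2)$, and hence $\sqrt t\log k=O(Ng)=O(\nu)$. ∎

## 8 Conclusions

For every even $k\ge4$, the $k$-Modality problem is linear-time solvable up to degree $k+2$ and NP-complete from degree $k+3$ on. We extended this dichotomy to arbitrary sets of vertex types. We also showed that $t$ vertices above the threshold cost a factor $k^{\Theta(\sqrt t)}$, assuming the Exponential Time Hypothesis.

We do not know whether the factor $k$ in the running time for partial 2-trees can be removed. It would also be useful to reduce the constant in Theorem 4, which we have not tried to optimize.

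## References

1. J. J. Besa, G. Da Lozzo, and M. T. Goodrich. Computing $k$-modal embeddings of planar digraphs. *ESA 2019*, LIPIcs 144, 19:1–19:16. arXiv:1907.01630.
2. H. L. Bodlaender and K. Szilágyi. XALP-completeness of parameterized problems on planar graphs. arXiv:2402.03087, 2024.
3. S. Chaplick, M. Chimani, S. Cornelsen, G. Da Lozzo, M. Nöllenburg, M. Patrignani, I. G. Tollis, and A. Wolff. Planar L-drawings of directed graphs. *GD 2017*. arXiv:1708.09107.
4. M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, and S. Saurabh. *Parameterized Algorithms*. Springer, 2015.
5. G. Di Battista and R. Tamassia. On-line planarity testing. *SIAM J. Comput.* 25(5), 1996.
6. W. Didimo, F. V. Fomin, P. A. Golovach, T. Inamdar, S. Kobourov, and M. D. Sieper. Parameterized and approximation algorithms for the maximum bimodal subgraph problem. *GD 2023*. arXiv:2308.15635.
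7. F. V. Fomin, P. A. Golovach, and D. M. Thilikos. Contraction obstructions for treewidth. *J. Combin. Theory Ser. B* 101(5), 2011.
8. C. Gutwenger and P. Mutzel. A linear time implementation of SPQR-trees. *GD 2000*.
9. R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63(4), 2001.
10. B. M. P. Jansen, L. Khazaliya, P. Kindermann, G. Liotta, F. Montecchiani, and K. Simonov. Upward and orthogonal planarity are W[1]-hard parameterized by treewidth. *GD 2023*. arXiv:2309.01264.
11. T. Korhonen. A single-exponential time 2-approximation algorithm for treewidth. *FOCS 2021*.
12. D. Lichtenstein. Planar formulae and their uses. *SIAM J. Comput.* 11(2), 1982.
13. G. Liotta, I. Rutter, and A. Tappini. Graph planarity testing with hierarchical embedding constraints. arXiv:1904.12596, 2019.
14. S. Porschen, B. Randerath, and E. Speckenmeyer. Linear time algorithms for some not-all-equal satisfiability problems. *SAT 2003*.
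15. C. A. Tovey. A simplified NP-complete satisfiability problem. *Discrete Appl. Math.* 8(1), 1984.
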